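\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\keywords{Adjoint form, adjoint quadric, Albanese morphism, Volumetric Theorem, families of varieties, Torelli problem.}
\subjclass[2020]{14C34, 14D07, 14E05, 14K12.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}}
\numberwithin{equation}{section}

\title{Adjoint quadrics and concurrent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Rizzi and Zucconi: a family of $n$-dimensional varieties with Albanese morphism of degree $1$ has birational fibers if their $1$-forms and $n$-forms lift to the total space and their canonical images lie on no adjoint quadric. The original proof relies on the Volumetric Theorem of Pirola and Zucconi. We prove this step as well, by an elementary statement on families of affine subspaces of a vector space. The fibers need not be of general type.
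\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Any $n+2$ vectors in a space of dimension $n+1$ satisfy a linear relation whose coefficients are determinants: this is Cramer's rule. We apply it to differential forms along a fiber of a family. Together with Noether normalization, it leads to a short proof of the main theorem of Rizzi and Zucconi in \cite{RZ1}.

\subsection{General theory}
By a \emph{family} we mean a proper holomorphic submersion $\pi\colon\sX\to B$ onto a connected complex manifold, whose fibers $X_b$ are irreducible algebraic varieties of dimension $n\geq1$. As in \cite{RZ1}, it satisfies \emph{extremal liftability conditions} if, for every $b\in B$, both restriction maps
\begin{itemize}
\item[(i)] $H^0(\sX,\Omega^1_{\sX})\to H^0(X_b,\Omega^1_{X_b})$,
\item[(ii)] $H^0(\sX,\Omega^n_{\sX})\to H^0(X_b,\Omega^n_{X_b})$
\end{itemize}
are onto.

Suppose that $B$ is a disk $\Delta$ with coordinate $t$, and let $s_0,\dots,s_n$ be $1$-forms on $\sX$. Dividing $s_0\wedge\dots\wedge s_n$ by $dt$ gives a canonical form $\omega$ on each fiber, the \emph{adjoint form}. Omitting one factor at a time and restricting gives canonical forms $\omega_0,\dots,\omega_n$. This construction is due to Collino and Pirola \cite{CP} for curves and to Pirola and Zucconi \cite{PZ} in general. The \emph{adjoint quadrics} of \cite{RZ1} are the quadrics of the canonical space with an equation $\omega^2=\sum L_i\cdot\omega_i$; see Definition \ref{quadric}.

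Now let $f\colon\sX\to A=T/\Lambda$ be a holomorphic map to an Abelian variety. At a general point $x$ of a fiber on which $f$ is generically finite, the possible velocities of $f(x)$ form an affine $n$-plane
\[
P_x=\{df_x(v)\mid dt(v)=1\}\subset T.
\]
A point common to all these planes means that the image of the fiber moves, to first order, by a translation. If the $s_i$ come from $A$, they define a projection $T\to\mC^{n+1}$, and the condition $\omega\in\langle\omega_0,\dots,\omega_n\rangle$ says that the \emph{projected} planes have a common point. The link between the two conditions is the following.

\begin{thml}
An irreducible algebraic family of affine $n$-planes in a vector space has a common point if its general linear projection to $\mC^{n+1}$ has one.
\end{thml}

See Theorem \ref{planes} for the precise statement. Integrating in $t$ we obtain the Volumetric Theorem \cite[Theorem 1.5.3]{PZ}, in the following form.

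\begin{thml}
Let $\sX\to\Delta$ be a family and let $f\colon\sX\to A$ be a holomorphic map to an Abelian variety, with $\dim f(X_t)=n<\dim A$ for all $t$. Suppose that on each fiber $\omega\in\langle\omega_0,\dots,\omega_n\rangle$ for the pull-backs of a Zariski dense set of $(n+1)$-tuples of $1$-forms on $A$. Then the subvarieties $f(X_t)$ are translates of one another.
\end{thml}

See Theorem \ref{volumetric}. Cramer's rule shows that a liftable adjoint form outside $\langle\omega_0,\dots,\omega_n\rangle$ produces an adjoint quadric through the canonical image. This gives the theorem of Rizzi and Zucconi.

\begin{thml}
Let $\pi\colon\sX\to B$ be a family satisfying extremal liftability conditions. Suppose that the Albanese morphism of each fiber is birational onto its image, and that no fiber has its canonical image on an adjoint quadric. Then any two fibers are birational. The condition on quadrics holds in particular if no canonical image lies on a quadric of rank at most $2n+3$.
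\end{thml}

See Theorem \ref{main}, which contains both \cite[Theorem C]{RZ1} and its version for families of Albanese type, \cite[Theorem 4.3.2]{RZ1}.

\subsection{Torelli-type problems and earlier proofs}
The liftability conditions make the period maps of $H^{1,0}$ and $H^{n,0}$ constant, so Theorem C is a Torelli theorem up to birational equivalence. We refer to the introduction of \cite{RZ1} for this background. We keep the overall plan of that paper: fix the Albanese variety, show that the adjoint forms lie in $\langle\omega_0,\dots,\omega_n\rangle$, and deduce birationality.

In \cite[Section 3]{RZ1} the adjoint quadric is found by comparing extension classes, using the fixed divisor, the base scheme and the syzygy sheaf of the linear system spanned by the $\omega_i$. Cramer's rule underlies the diagrams of that argument, and Proposition \ref{cramer} shows that nothing else in them is needed. Birationality is then obtained by quoting the Volumetric Theorem. The same route is taken in \cite{CRZ}.

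More recently, Rizzi and Zucconi have recovered the Volumetric Theorem \cite[Theorem 6.7]{RZ3} within a theory of supported deformations, built on strict subspaces of $1$-forms, foliations and the generalized Castelnuovo--de Franchis theorem. For curves see also \cite[Section 4]{BGN}. The idea of correcting the liftings by multiples of $dt$ until their wedge products vanish comes from this literature; see \cite{PZ}, \cite{PT} and \cite{RZ2}.

Our main simplification is the use of Theorem A. It corrects all the $1$-forms of $A$ at once, with no need to know that the $\omega_i$ are independent or where they vanish. The common birational model of the fibers is then just the Albanese image, and we do not have to construct it from a foliation. Besides Noether normalization and Bertini's theorem, we use only GAGA and basic facts on holomorphic forms and their periods, for which see \cite{Vo}. No result of the other papers mentioned above is used.

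\section{The adjoint theory}

\subsection{Adjoint forms}\label{adjoint}
Let $X$ be a smooth compact variety of dimension $n$, with canonical sheaf $\omega_X$ and tangent sheaf $\Theta_X$. A class $\xi\in H^1(X,\Theta_X)$ gives an extension
\[
0\to\sO_X\xrightarrow{\ dt\ }\sE\to\Omega^1_X\to0.
\]
If $X$ is a fiber of a family over $\Delta$ and $\xi$ is its Kodaira--Spencer class, then $\sE=\Omega^1_{\sX}|_X$. We identify $\det\sE$ with $\omega_X$ by sending $dt\wedge\Omega$ to the image of $\Omega$ under $\bigwedge^n\sE\to\omega_X$.

Take $s_0,\dots,s_n\in H^0(X,\sE)$, and let $W\subset H^0(X,\Omega^1_X)$ be the span of their images $\eta_0,\dots,\eta_n$. In $H^0(X,\omega_X)$ put
\[
\omega=s_0\wedge\dots\wedge s_n,\qquad
\omega_i=\eta_0\wedge\dots\wedge\widehat{\eta_i}\wedge\dots\wedge\eta_n,
\]
and let $\lambda^nW=\langle\omega_0,\dots,\omega_n\rangle$. For constants $c_0,\dots,c_n$ we have
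\begin{equation}\label{change}
(s_0-c_0\,dt)\wedge\dots\wedge(s_n-c_n\,dt)=\omega-\sum_{i=0}^n(-1)^ic_i\,\omega_i.
\end{equation}

\begin{defn}\label{quadric}
If $\dim W=n+1$, the section $\omega$ is an \emph{adjoint form} of $\xi$ and $W$. An \emph{adjoint quadric} for $\omega$ is a nonzero element
\[
Q=\omega\odot\omega-\sum_{i=0}^nL_i\odot\omega_i\in\mathrm{Sym}^2H^0(X,\omega_X),
\]
where $L_i\in H^0(X,\omega_X)$.
\end{defn}

Such a quadric has rank at most $2n+3$. It contains the canonical image exactly when $\omega^2=\sum L_i\cdot\omega_i$ in $H^0(X,\omega_X^{\otimes2})$.

\subsection{Adjoint quadrics}

\begin{prop}\label{cramer}
Suppose that an adjoint form $\omega\notin\lambda^nW$ lifts to $\Omega\in H^0(X,\bigwedge^n\sE)$. Then an adjoint quadric for $\omega$ contains the canonical image of $X$.
\end{prop}

\begin{proof}
Cramer's rule for the $n+2$ sections $dt,s_0,\dots,s_n$ of the rank $n+1$ bundle $\sE$ reads
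\[
\omega\otimes dt=\sum_{i=0}^n(-1)^i\,\omega_i\otimes s_i
\qquad\text{in }H^0(X,\omega_X\otimes\sE).
\]
Wedge the second factor with $\Omega$. Since $dt\wedge\Omega=\omega$, we get $\omega^2=\sum L_i\cdot\omega_i$ with $L_i=(-1)^is_i\wedge\Omega$. The corresponding $Q$ is nonzero, because modulo $\lambda^nW$ it is the square of the nonzero class of $\omega$.
\end{proof}

\section{An infinitesimal criterion for translations}

In this section $T$ is a complex vector space of finite dimension at least $n+1$.

\subsection{Concurrent planes}
Recall that finitely many points of a smooth irreducible quasi-projective variety of positive dimension lie on an irreducible curve. Indeed, blow up the points in a projective closure and cut by general hyperplanes down to a curve. This curve meets every exceptional divisor and is irreducible by Bertini's theorem; cf.\ \cite[\S6]{Mu}.

Here is Theorem A.

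\begin{thm}\label{planes}
Let $U$ be a smooth irreducible quasi-projective variety of positive dimension. Let $P\subset U\times T$ be a Zariski closed subset whose fibers $P_x$, $x\in U$, are affine $n$-planes. Suppose that, for each $p$ in a Zariski dense subset of $\Hom(T,\mC^{n+1})$, there is a point $c\in\mC^{n+1}$ which lies in $p(P_x)$ whenever $p$ is injective on $P_x$. Then $\bigcap_{x\in U}P_x\neq\emptyset$.
\end{thm}

\begin{proof}
For dimension reasons, the intersection of all the $P_x$ equals the intersection of finitely many of them. So it is enough to find a point common to the $P_x$ with $x$ in a given irreducible curve $C\subset U$.

The Zariski closure $Z$ of $\bigcup_{x\in C}P_x$ has dimension at most $n+1$. By Noether normalization, all $p$ in a nonempty Zariski open subset of $\Hom(T,\mC^{n+1})$ have finite fibers on $Z$. Choose such a $p$ in the given dense subset, with its point $c$. For $x\in C$ the affine map $p|_{P_x}$ has finite fibers, hence is injective. Thus the finite set $F=Z\cap p^{-1}(c)$ meets every $P_x$ with $x\in C$. In other words, the finitely many closed sets $\{x\in C\mid a\in P_x\}$, $a\in F$, cover $C$. Since $C$ is irreducible, one of them is $C$.
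\end{proof}

\begin{rmk}
Irreducibility is essential: two skew lines in $\mC^3$ meet after a general projection to $\mC^2$.
\end{rmk}

\subsection{The planes of a deformation}\label{setting}
Let $\pi\colon\sX\to\Delta$ be a family and let $f\colon\sX\to A=T/\Lambda$ be a holomorphic map to an Abelian variety. Assume that each restriction $f_t\colon X_t\to A$ is generically finite onto its image. We regard $df$ as a $1$-form with values in $T$, and the elements of $\bigwedge^kT^\vee$ as $k$-forms on $A$.

A linear map $p=(\ell_0,\dots,\ell_n)\colon T\to\mC^{n+1}$ gives sections $s_i=\ell_i\circ df$ of $\Omega^1_{\sX}|_{X_t}$, and hence forms $\omega,\omega_0,\dots,\omega_n$ on $X_t$ as in Subsection \ref{adjoint}. We consider the condition
\begin{equation}\label{condition}
\omega\in\langle\omega_0,\dots,\omega_n\rangle\quad\text{for a Zariski dense set of maps }p.
\end{equation}

\begin{prop}\label{velocity}
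If \eqref{condition} holds on $X_t$, then there is $a\in T$ such that $df-a\,dt$ has rank at most $n$ on $\Theta_{\sX,x}$ for every $x\in X_t$.
\end{prop}

Here and below $\Theta_{\sX,x}$ denotes the tangent space at $x$.

\begin{proof}
Let $U\subset X_t$ be a nonempty affine open set on which $f_t$ is an immersion, and put
\[
P=\{(x,a)\in U\times T\mid\rank(df_x-a\,dt)\leq n\}.
\]
This set is Zariski closed, since $\Theta_{\sX}|_{X_t}$ and the maps $df$, $dt$ on it are algebraic by GAGA. For $x\in U$, a nonzero vector in the kernel of $df_x-a\,dt$ cannot be tangent to $X_t$. Hence
\[
P_x=\{df_x(v)\mid v\in\Theta_{\sX,x},\ dt(v)=1\},
\]
an affine $n$-plane with direction $df_x(\Theta_{X_t,x})$.

Let $p$ be as in \eqref{condition}, write $\omega=\sum(-1)^ic_i\omega_i$, and put $c=(c_0,\dots,c_n)$. By \eqref{change}, at each $x\in U$ the $n+1$ covectors $s_i-c_i\,dt$ are dependent. So there is a nonzero $v\in\Theta_{\sX,x}$ with
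\[
p(df_x(v))=dt(v)\,c.
\]
If $p$ is injective on $P_x$, then $p\circ df_x$ is injective on $\Theta_{X_t,x}$, and so $dt(v)\neq0$. Rescaling $v$, we find $c\in p(P_x)$.

Theorem \ref{planes} now gives a point $a$ in every $P_x$. The rank condition holds on $U$, and therefore on its closure $X_t$.
\end{proof}

\section{Families with birational fibers}

\subsection{Families of morphisms to an Abelian variety}
We integrate Proposition \ref{velocity} to obtain Theorem B.

\begin{thm}\label{volumetric}
In the setting of Subsection \ref{setting}, suppose that \eqref{condition} holds on every fiber. Then every $f(X_t)$ is a translate of $Y=f(X_0)$.
\end{thm}

\begin{proof}
We first choose the vector of Proposition \ref{velocity} holomorphically in $t$. For $\theta\in\bigwedge^{n+1}T^\vee$, let $\omega_\theta(t)\in H^0(X_t,\omega_{X_t})$ correspond to $f^*\theta$ under the identification of Subsection \ref{adjoint}. By \eqref{change} and linearity, along $X_t$ the pull-back of $\theta$ by $df-a\,dt$ is $\omega_\theta(t)-f_t^*(\iota_a\theta)$, where $\iota_a$ denotes contraction. A holomorphic $n$-form on $X_t$ is determined by its cohomology class. So $df-a\,dt$ has rank at most $n$ along $X_t$ if and only if
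\begin{equation}\label{system}
[f_t^*(\iota_a\theta)]=[\omega_\theta(t)]\quad\text{for all }\theta
\end{equation}
in $H^n(X_t,\mC)\cong H^n(\sX,\mC)$.

This is a linear system in $a$, solvable for every $t$ by Proposition \ref{velocity}. Its left side does not depend on $t$, being the class of the closed form $f^*(\iota_a\theta)$ on $\sX$. Its right side is holomorphic in $t$, as are the periods of any holomorphic relative $n$-form. Applying a fixed linear right inverse, defined on the image of the left side, we obtain a holomorphic solution $a(t)$.

Put $\tau(t)=\int_0^ta(u)\,du$ and $g=f-\tau\circ\pi\colon\sX\to A$. Then $dg=df-a(t)\,dt$ has rank at most $n$ everywhere. Take $x\in X_0$ at which $f_0=g|_{X_0}$ is an immersion. Near $x$ the map $g$ has constant rank $n$, so it takes values in an $n$-dimensional submanifold, onto which $X_0$ maps locally biholomorphically. Thus the closed analytic set $g^{-1}(Y)$ contains a neighbourhood of $x$, and so it is the whole connected manifold $\sX$. Hence $f(X_t)-\tau(t)\subset Y$. Both sides are irreducible subvarieties of dimension $n$, so they are equal.
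\end{proof}

\subsection{Families with liftable $1$-forms}
The next fact is standard; cf.\ \cite[Subsection 4.2]{RZ1}. We include a direct proof.

\begin{prop}\label{albanese}
Let $\pi\colon\sX\to\Delta$ be a family satisfying the liftability condition {\rm(i)}. After shrinking $\Delta$ around $0$, there are an Abelian variety $A$ and a holomorphic map $f\colon\sX\to A$ whose restriction to each fiber is an Albanese morphism.
\end{prop}

\begin{proof}
The number $q=h^0(X_t,\Omega^1_{X_t})=\frac12b_1(X_t)$ is constant. Choose a column $s$ of $q$ holomorphic $1$-forms on $\sX$ which restricts to a basis of $H^0(X_t,\Omega^1_{X_t})$ for $t=0$, and hence, after shrinking, for all $t$. The restrictions are closed, so each entry of $ds$ is the wedge of $dt$ with a holomorphic relative $1$-form. Thus $ds=dt\wedge N(t)s$ for a holomorphic matrix $N$.

Let $G(t)$ be the invertible matrix solving $G'=-GN$, $G(0)=I$. The forms $Gs$ are closed and still restrict to a basis on each fiber. Since $H_1(X_t,\mZ)\cong H_1(\sX,\mZ)$, their group of periods $\Lambda\subset\mC^q$ on $\sX$ is the period lattice of every fiber. Take $A=\mC^q/\Lambda$ and $f(x)=\int_{x_0}^xGs$, for a fixed $x_0\in\sX$.
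\end{proof}

\subsection{The theorem}
We can now prove Theorem C. The statement records which adjoint quadrics actually have to be excluded.

\begin{thm}\label{main}
Let $\pi\colon\sX\to B$ be a family satisfying extremal liftability conditions, such that the Albanese morphism of each fiber is birational onto its image. For every $b\in B$, every Kodaira--Spencer class $\xi$ of $\pi$ at $b$, and general $W\subset H^0(X_b,\Omega^1_{X_b})$ of dimension $n+1$, assume the following: if $\omega\notin\lambda^nW$ is an adjoint form of $\xi$ and $W$, then no adjoint quadric for $\omega$ contains the canonical image of $X_b$. Then any two fibers of $\pi$ are birational.
\end{thm}

\begin{proof}
Any two points of $B$ are joined by a chain of holomorphic disks, and the hypotheses are preserved by restriction to a disk. So it suffices to show that the birational class is locally constant when $B=\Delta$. We may then assume that there is a map $f\colon\sX\to A$ as in Proposition \ref{albanese}. Each $X_t$ is birational to $f(X_t)$. If $\dim A=n$, all these images equal $A$ and we are done.

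Let $\dim A>n$ and fix $t$. Since $f_t$ is an Albanese morphism, a general $p$ as in Subsection \ref{setting} gives a general $(n+1)$-dimensional subspace $W\subset H^0(X_t,\Omega^1_{X_t})$. Its adjoint form $\omega$ lifts by condition (ii). Proposition \ref{cramer} and the hypothesis on quadrics then force $\omega\in\lambda^nW$. Thus \eqref{condition} holds on every fiber. By Theorem \ref{volumetric} the varieties $f(X_t)$ are translates of one another, so the $X_t$ are birational.
\end{proof}

\begin{rmk}
In \cite[Theorem 4.3.2]{RZ1} the family is of Albanese type. In particular each fiber has a morphism $\phi_b\colon X_b\to A_b$ to an Abelian variety which is birational onto its image. Since $\phi_b$ factors through the Albanese morphism, the latter is also birational onto its image. Hence Theorem \ref{main} contains that statement. If in addition the fibers are minimal and have a unique minimal model, they are isomorphic, which is the Torelli statement of \cite[Corollary 4.3.3]{RZ1}.
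\end{rmk}

\subsection{An example}
As observed in \cite{RZ1}, blowing up a moving point shows why one only obtains birationality. Let $Y$ be a smooth theta divisor in a principally polarized Abelian variety of dimension $n+1\geq3$. Let $\sX$ be the blow-up of $Y\times\Delta$ along the graph of a nonconstant holomorphic map $\Delta\to Y$. All holomorphic forms on the fibers come from $Y$, so they lift. The only choice of $W$ is $H^0(X_t,\Omega^1_{X_t})$, and $\lambda^nW=H^0(X_t,\omega_{X_t})$. So Theorem \ref{main} has no quadric to exclude, and it applies. The Albanese image is always $Y$, and the planes $P_x$ all pass through the origin. However, two general fibers are not isomorphic, because $Y$ has ample canonical bundle and finitely many automorphisms.

\end{document}
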